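\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\rem}{\mathrm{Rm}}
\newcommand{\injrad}{\mathrm{inj}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Ricci flow with symmetry]{Three-dimensional Ricci flow with symmetry, by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Lott and Sesum about the Ricci flow on:\\
1. Warped products of a closed surface with a circle.\\
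2. Torus bundles over a circle with a locally $T^2$-invariant metric.\\
The proofs use no entropy, collapsing theory, singularity models or stability theorems.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

A continuous symmetry reduces the Ricci flow on a three-manifold to a system of equations on a surface or a circle. One may hope that the reduced system yields to the methods of low dimensions. We first recall how it has been treated.

For special $T^2$-invariant metrics on a three-torus, convergence to a flat metric was proved by Carfora-Isenberg-Jackson \cite{CIJ} and Hamilton \cite[Section 11]{HaSing}. Hamilton-Isenberg \cite{HI} studied special metrics on torus bundles with hyperbolic holonomy.

With one Killing field, the basic examples are the warped products
\begin{equation} \label{warp}
h = g + e^{2u} d\theta^2
\end{equation}
on $N = M \times S^1$, where $(M,g)$ is a closed surface and $u \in C^\infty(M)$. For $M = S^2$, Cao \cite{Cao} obtained an isoperimetric estimate for such flows. List \cite{List} analyzed the finite-time singularities of an equivalent system by means of an entropy.

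Lott and Sesum \cite{LS} proved general theorems for both classes. Their arguments use two modified entropies, the classification of two-dimensional $\kappa$-solutions, limits on \'etale groupoids, Cheeger-Fukaya-Gromov theory, the long-time analysis of \cite{Lott10} and the stability theorems of \cite{GIK,Knopf}.

Some of their conclusions are now known without symmetry, at much greater cost. Bamler \cite{Bamler} proved the $O(t^{-1})$ curvature bound for immortal flows on closed three-manifolds. Lott \cite{Lott26}, building on \cite{Bamler,Lott10,LS}, found the limits on manifolds of flat, Nil and Sol type. For invariant metrics on bundles over a circle with nilpotent fibers, the curvature bound was obtained by Gindi-Streets \cite{GS} in dimension four and by Wood \cite{Wood} in general, the latter by the maximum principle. Guo-Wang \cite{GW} extended the estimates of \cite{LS} on $M = T^2$ to a flow in which $du$ is replaced by a closed one-form.

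In this paper we reprove both theorems of \cite{LS} by direct estimates. The main point is that Hamilton's potential function method for surfaces \cite{HaSurf} does extend to warped products, if the gradient of the potential is replaced by a one-form that solves a heat equation. We begin with this case. Throughout, $\rem$ is the curvature tensor of $(N,h)$.

\begin{thm}[{\cite[Theorem 1.1]{LS}}] \label{thmA}
Let $M$ be a closed connected orientable surface. Let $h(t)$, $t \in [0,T)$, be the maximal Ricci flow on $N = M \times S^1$ starting from a metric of the form (\ref{warp}).
\begin{enumerate}
\item[(i)] Suppose that $\chi(M) > 0$. Then $T < \infty$ and the fiber lengths stay between two positive constants. For each $p \in N$, as $t \to T^-$ the manifolds $\left( N, p, \frac{1}{T-t} h(t) \right)$ converge in the pointed smooth topology to $S^2 \times \R$, where $S^2$ has constant curvature $\frac12$.
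\item[(ii)] Suppose that $\chi(M) \le 0$. Then $T = \infty$ and $t |\rem|$ is bounded on $N \times [0,\infty)$.
\item[(iii)] Suppose that $\chi(M) = 0$. Then $h(t)$ converges smoothly, at an exponential rate, to a flat metric on $T^3$.
\item[(iv)] Suppose that $\chi(M) < 0$. Write $\widehat g(t) = g(t)/t$ and
\[
X_{i_0}(t) = \{ m \in M : \injrad_{\widehat g(t)}(m) \ge i_0 \}.
\]
For each $i_0 > 0$, the functions $|R_{\widehat g(t)} + 1|$ and $|\widehat\nabla u|_{\widehat g(t)}$ tend to zero uniformly on $X_{i_0}(t)$ as $t \to \infty$. If $i_0$ is small enough then $X_{i_0}(t) \neq \emptyset$ for all large $t$.
\end{enumerate}
\end{thm}

\begin{remark}
All four parts rest on Proposition \ref{main}. For a suitable weight $\mu(t)$, it produces a bounded one-form $\alpha$ with $*d\alpha \ge \mu R + \mu'$ and deduces that $\mu^2 |\rem|$ is bounded. The weights for positive, zero and negative Euler characteristic are $T_0 - t$, $1$ and $\sqrt t$. We ask only for an inequality, where Hamilton has an equation, and the terms coming from $u$ can then be absorbed.
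\end{remark}

\begin{remark}
For (i) we also use Hamilton's isoperimetric computation \cite{HaIso}, following Cao \cite{Cao}, and show that the isoperimetric ratio tends to its round value. The idea of reading off a curvature bound from a sharp isoperimetric bound is taken from Andrews-Bryan \cite{AB}; see also \cite{Unif}. For (iii), one monotone quantity bounds the area of $M$, after which the Poincar\'e inequality gives exponential decay. Part (iv) comes, as in \cite{LS}, from the asymptotics of the area.
\end{remark}

The second theorem concerns torus bundles.

\begin{thm}[{\cite[Theorem 1.6]{LS}}] \label{thmB}
Let $N$ be an orientable $T^2$-bundle over $S^1 = \R/\Z$ with holonomy $H \in \SL(2,\Z)$. Let $h(\cdot)$ be the maximal Ricci flow starting from a metric that is invariant under the local $U(1) \times U(1)$ actions, and write
\begin{equation} \label{bundle}
h(t) = g_{yy}(y,t) \, dy^2 + (dx)^T G(y,t) \, dx.
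\end{equation}
Then the flow is defined on $[0,\infty)$ and $t|\rem|$ is bounded.
\begin{enumerate}
\item[(i)] If $H$ has finite order then $h(t)$ converges smoothly, at an exponential rate, to a flat metric.
\item[(ii)] If $H$ is hyperbolic then, after a time-independent reparametrization of $S^1$ and linear change of the coordinates $x$,
\[
\frac{g_{yy}(y,t)}{t} \to \frac12 \Tr(X^2), \qquad G(y,t) \to e^{yX}
\]
smoothly on $0 \le y \le 1$, at the rate of a negative power of $t$. Here $X$ is the symmetric matrix with $e^X = H^T H$ in the new coordinates.
\end{enumerate}
\end{thm}

\begin{remark}
The curvature bound in Theorem \ref{thmB} is a case of \cite[Theorem A]{Wood}, and the use of the maximum principle for it is not new. We prove a form of it that is adapted to part (ii). Both convergence statements then follow from one inequality for curves in $\R \times H^2$, Lemma \ref{loj}.
\end{remark}

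Theorem \ref{thmA} is proved in Section \ref{sec2} and Theorem \ref{thmB} in Section \ref{sec3}. The basic evolution equations come from \cite{List,LS}; we rederive those that we need. The letters $c$ and $C$ denote positive constants that may depend on the solution and change from line to line, but do not depend on time.

\section{Warped products} \label{sec2}

Subsection \ref{ss21} contains the evolution equations and Subsection \ref{ss22} the main estimate. The sphere is treated in Subsection \ref{ss23}. Subsection \ref{ss24} gives long-time existence for the other surfaces. The torus and the surfaces of higher genus are treated in Subsections \ref{ss25} and \ref{ss26}.

\subsection{Warped product Ricci flow} \label{ss21}

Let $R$ be the scalar curvature of $g$. The slices $M \times \{\theta\}$ are totally geodesic, and the nonzero components of $\rem$ are given by $R$ and $\nabla^2 u + du \otimes du$. In particular,
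\begin{equation} \label{rm}
|\rem| \le C \left( |R| + |\nabla^2 u| + |\nabla u|^2 \right).
\end{equation}
The Ricci flow preserves isometries, hence the form (\ref{warp}). After pulling back by the diffeomorphisms of $M$ generated by $-\nabla u$, it reads
\begin{equation} \label{flow}
\partial_t g = -Rg + 2 \, du \otimes du, \qquad \partial_t u = \Delta u.
\end{equation}
We work with (\ref{flow}). Put $\Box = \partial_t - \Delta$ and $S = R - |\nabla u|^2$, so that $\partial_t \, dV = -S \, dV$. On functions of $M$ we have $\Delta_h = \Delta + \langle \nabla u, \nabla \cdot \rangle$, and the pullback removes the drift term. The usual evolution inequality for curvature \cite{Ha82} therefore becomes
\begin{equation} \label{boxrm}
\Box |\rem| \le C |\rem|^2 \qquad \text{where } \rem \ne 0.
\end{equation}

Let $\Delta_H = -(dd^* + d^*d)$. If a one-form satisfies $\partial_t \alpha = \Delta_H \alpha + \beta$ then the curvature term in Bochner's formula cancels against the term $-Rg$ in (\ref{flow}), leaving
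\begin{equation} \label{bochner}
\Box |\alpha|^2 = -2|\nabla \alpha|^2 - 2 \langle \alpha, du \rangle^2 + 2 \langle \alpha, \beta \rangle.
\end{equation}
For $\alpha = du$ this says that
\begin{equation} \label{boxgrad}
\Box |\nabla u|^2 = -2|\nabla^2 u|^2 - 2|\nabla u|^4.
\end{equation}
With $k = \partial_t g$, the formula $\partial_t R = \dv (\dv k - d \Tr k) - \langle k, \ric \rangle$ gives
\begin{equation} \label{boxR}
(\Box - S) R = \dv \xi, \qquad \xi = 2 \, \Delta u \, du - d|\nabla u|^2.
\end{equation}
In two dimensions $(\Delta u) g - \nabla^2 u$ has the same eigenvalues as $\nabla^2 u$, so
\begin{equation} \label{xi}
|\xi| \le 2 |\nabla^2 u| \, |\nabla u|.
\end{equation}
Finally, $\dv \xi = 2(\Delta u)^2 - 2|\nabla^2 u|^2 - R|\nabla u|^2$ by Bochner's formula. Subtracting (\ref{boxgrad}) from (\ref{boxR}), we get
\begin{equation} \label{boxS}
\Box S = S^2 + |\nabla u|^4 + 2(\Delta u)^2.
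\end{equation}

\subsection{{\it A priori} bounds} \label{ss22}

\subsubsection{Gradient and area estimates}

The maximum principle, applied to (\ref{flow}), (\ref{boxgrad}) and (\ref{boxS}), gives
\begin{equation} \label{mp}
|u| + |\nabla u| \le C, \qquad |\nabla u|^2 \le \frac{1}{2t}, \qquad R \ge S \ge -\frac1t.
\end{equation}
Let $V(t)$ be the area of $M$ and put $E(t) = \int_M |\nabla u|^2 \, dV$. By Gauss-Bonnet, $\int_M S \, dV = 4\pi\chi(M) - E$. Using (\ref{boxS}), we find
\begin{align}
V' & = -4\pi\chi(M) + E, \label{dV} \\
E' & = -\int_M \left( |\nabla u|^4 + 2(\Delta u)^2 \right) dV \le -\frac{E^2}{V} - 2\int_M (\Delta u)^2 \, dV. \label{dE}
\end{align}
Thus $E$ is nonincreasing, $V \le C(1+t)$ and $E' \le -cE^2/(1+t)$. If $T = \infty$ then this forces $E \to 0$, and so
\begin{equation} \label{area}
\lim_{t \to \infty} \frac{V(t)}{t} = -4\pi\chi(M).
\end{equation}

\subsubsection{The curvature estimate}

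\begin{prop} \label{main}
Fix $t_0 \in (0,T)$. Let $\mu(t)$ be one of the functions $1$, $\sqrt t$ or $T_0 - t$, where $T_0 > t_0$. Assume that
\begin{equation} \label{start}
4\pi\chi(M) \, \mu(t_0) + \mu'(t_0) V(t_0) \le 0.
\end{equation}
Then on the interval of times $t \in [t_0,T)$ with $\mu(t) > 0$, there are one-forms $\alpha(t)$ such that
\[
*d\alpha \ge \mu R + \mu' \qquad \text{and} \qquad |\alpha| \le C.
\]
On the same interval, $\mu^2 |\rem| \le C$.
\end{prop}

\begin{proof}
On this interval each of the three weights satisfies
\begin{equation} \label{weights}
\mu'' + \mu' |\nabla u|^2 \le 0, \quad (\mu^2)' \le 1, \quad \mu |\mu'| \le C, \quad \mu^2 \le Ct.
\end{equation}
For $\mu = \sqrt t$, the first inequality is exactly the bound $|\nabla u|^2 \le \frac{1}{2t}$.

Put $f = \mu R + \mu'$. By (\ref{start}), its mean value $\overline f$ at time $t_0$ is nonpositive. Choose $\alpha(t_0)$ with $d\alpha(t_0) = (f - \overline f) \, dV$, and solve the linear heat equation
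\[
\partial_t \alpha = \Delta_H \alpha + \mu \, {*\xi}.
\]
Write $d\alpha = \rho \, dV$. Applying $d$ to the equation gives $(\Box - S)\rho = \mu \dv \xi$, while (\ref{boxR}) gives
\[
(\Box - S) f = \mu \dv \xi + \mu'' + \mu' |\nabla u|^2.
\]
Hence $(\Box - S)(\rho - f) \ge 0$, and the inequality $\rho \ge f$ is preserved.

Next, (\ref{bochner}), Kato's inequality, (\ref{xi}) and (\ref{boxgrad}) give
\begin{align*}
\Box \sqrt{1 + |\alpha|^2} & \le \mu |\xi| \le \mu^2 |\nabla^2 u|^2 + |\nabla u|^2, \\
\Box \left( \mu^2 |\nabla u|^2 \right) & \le -2\mu^2 |\nabla^2 u|^2 + |\nabla u|^2, \\
\Box \left( u^2 \right) & = -2|\nabla u|^2.
\end{align*}
The sum of the right-hand sides is nonpositive. By the maximum principle, $P = |\alpha|^2 + \mu^2 |\nabla u|^2$ is bounded.

Now put $Z = \mu^2 |\rem|$. Since $f \le \rho \le \sqrt2 \, |\nabla \alpha|$, it follows from (\ref{mp}) and (\ref{weights}) that $-C \le \mu^2 R \le \sqrt2 \, \mu |\nabla\alpha| + C$. Then by (\ref{rm}),
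\[
Z \le C \left( \mu |\nabla \alpha| + \mu^2 |\nabla^2 u| + 1 \right).
\]
Using (\ref{bochner}), (\ref{xi}) and the bound on $P$, we obtain
\[
\mu^2 \Box P \le -2\mu^2 |\nabla\alpha|^2 - 2\mu^4 |\nabla^2 u|^2 + C\mu^2 |\nabla^2 u| + C \le -cZ^2 + C.
\]
Where $Z > 0$, inequality (\ref{boxrm}) gives $\mu^2 \Box Z \le Z + CZ^2$. So for a large constant $A$,
\[
\mu^2 \Box (Z + AP) \le -Z^2 + C \qquad \text{where } Z > 0.
\]
At a maximum point of $Z + AP$ on $M \times [t_0,t_1]$ we thus have $t = t_0$ or $Z^2 \le C$. As $P$ is bounded, so is $Z$.
\end{proof}

\subsubsection{Standard consequences of curvature bounds}

We will use Hamilton's theorem that $|\rem|$ is unbounded if $T < \infty$ \cite{Ha82}, and Shi's estimates \cite{Shi}: if $|\rem| \le Q$ on $[t - \tau, t]$, with $\tau \le Q^{-1}$, then $|\nabla^k \rem| \le C_k Q \tau^{-k/2}$ at time $t$. We also record five routine facts. The first two follow from Shi's estimates.

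\begin{enumerate}
\item[(F1)] If $|\rem|$ decays exponentially then so does each $|\nabla^k \rem|$. Integrating $\partial_t h = -2\ric$ then shows that the unmodified Ricci flow converges smoothly and exponentially to a flat metric.
\item[(F2)] If $|\rem| \le CQ$ on $[t - cQ^{-1}, t] \subset [0,T)$ then, for the metric $Qg(t)$, the tensors $R$ and $du$ are bounded along with each of their covariant derivatives. Here one starts from (\ref{mp}) and uses the bounds on $\nabla^k(\nabla^2 u + du \otimes du)$ inductively.
\item[(F3)] A tensor field $B$ on a complete manifold satisfies $\|\nabla B\|_\infty^2 \le C \|B\|_\infty \|\nabla^2 B\|_\infty$, by Taylor's formula along geodesics.
\item[(F4)] On a surface with $|R| \le C$, if $\injrad(m) \ge c$ and $|f| + |\nabla f| \le C$ then $|f(m)|^3 \le C' \int |f| \, dV$. Indeed, $|f| \ge \frac12 |f(m)|$ on a ball of radius comparable to $|f(m)|$. On a circle of length at least $c$, the same holds with exponent $2$.
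\item[(F5)] On a closed surface with $R \le 2\Lambda$, if $\injrad(m) < \pi/\sqrt\Lambda$ then Klingenberg's lemma gives a simple geodesic loop at $m$ of length $2 \, \injrad(m)$. It has at most one corner, so by Gauss-Bonnet any disk that it bounds has $\int R \, dV > 2\pi$.
\end{enumerate}

\subsection{Positive Euler characteristic} \label{ss23}

Let $M = S^2$. Then $T < \infty$ by (\ref{area}), and (\ref{mp}) bounds the fiber lengths $2\pi e^u$ above and below. Given $t_0$, condition (\ref{start}) holds for $\mu = T_0 - t$ with $T_0 = t_0 + V(t_0)/8\pi$. Since the curvature is unbounded, Proposition \ref{main} implies that $T \ge T_0$. That is, $V(t) \le 8\pi(T-t)$. As $E \le CV \to 0$, equation (\ref{dV}) gives
\begin{equation} \label{spherearea}
\lim_{t \to T^-} \frac{V(t)}{T-t} = 8\pi.
\end{equation}

If a smooth simple closed curve $\gamma$ of length $L$ divides $M$ into disks of areas $A_1$ and $A_2$, put
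\[
J(\gamma) = L^2 \left( \frac{1}{A_1} + \frac{1}{A_2} \right) = \frac{L^2 V}{A_1 A_2}.
\]
Let $I = \inf_\gamma J(\gamma)$. We use the following fact about a fixed metric on $S^2$: if $I < 4\pi$ then the infimum is attained by a smooth simple closed curve \cite{HaIso}, \cite[Section 5.14]{CK}. In particular $I > 0$.

\begin{lem} \label{iso}
$\liminf_{t \to T^-} I(t) \ge 4\pi$.
\end{lem}

\begin{proof}
On compact time intervals $|\partial_t \ln J(\gamma)|$ is bounded independently of $\gamma$, so $\ln I$ is locally Lipschitz. Consider a time at which it is differentiable and $I < 4\pi$. If $\gamma$ is a minimizer at that time then $(\ln I)' = \partial_t \ln J(\gamma)$.

Move $\gamma$ through parallel curves, a distance $r$ out of the first disk. Then $\partial_r A_1 = -\partial_r A_2 = L$ and $L_{rr} = -\frac12 \int_\gamma R \, ds$. Put $b = A_1^{-1} - A_2^{-1}$. The condition $\partial_r \ln J = 0$ says that $2L_r = bL^2$, and then $\partial_r^2 \ln J \ge 0$ says that
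\[
\frac{2L_{rr}}{L} - 2bL_r \ge -L^2 \left( A_1^{-2} + A_2^{-2} \right).
\]
Since $L_r$ is the total geodesic curvature of $\gamma$, the integrals of $R$ over the two disks are $4\pi - 2L_r$ and $4\pi + 2L_r$. So (\ref{flow}) and (\ref{mp}) give $\partial_t L \ge L_{rr}$, $V' \ge -8\pi$ and
\[
\partial_t A_1 \le -4\pi + 2L_r + CA_1, \qquad \partial_t A_2 \le -4\pi - 2L_r + CA_2.
\]
Therefore
\begin{align*}
(\ln I)' & \ge \frac{2L_{rr}}{L} - 2bL_r + 4\pi \left( \frac{1}{A_1} + \frac{1}{A_2} - \frac2V \right) - C \\
& \ge \frac{A_1^2 + A_2^2}{A_1 A_2 V} \, (4\pi - I) - C \: \ge \: \frac{4\pi - I}{4\pi(T-t)} - C.
\end{align*}
Fix a small $\epsilon > 0$. Near $T$, we have $(\ln I)' \ge \frac{\epsilon}{8\pi(T-t)}$ at almost every time when $I < 4\pi - \epsilon$. This lower bound is positive and not integrable. Hence $I$ reaches $[4\pi - \epsilon, \infty)$ and then stays there.
\end{proof}

\begin{lem} \label{rescale}
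Suppose that $t_j \to T$, $Q_j \to \infty$ and $|\rem| \le CQ_j$ on $[0,t_j]$. Let $R_j$ and $V_j$ be the scalar curvature and area of $g_j = Q_j g(t_j)$. Then $\injrad(g_j) \ge c$, and $|\nabla^k u(t_j)|_{g_j} \to 0$ uniformly for each $k \ge 1$. Furthermore,
\begin{equation} \label{sharp}
\limsup_{j \to \infty} \left( \max_M R_j - \frac{8\pi}{V_j} \right) \le 0.
\end{equation}
\end{lem}

\begin{proof}
Fact (F2) applies to $g_j$. Since $|\nabla u(t_j)|_{g_j} \to 0$ by (\ref{mp}), the claim about $u$ follows from (F3). A loop as in (F5) bounds two disks, each with $\int R_j \, dV > 2\pi$ and hence with area at least $c$. Rounding its corner and using Lemma \ref{iso}, we see that its length is bounded below. Thus $\injrad(g_j) \ge c$, and so $V_j \ge c$.

A geodesic circle of small radius $r$ about $m$ has
\[
L = 2\pi r \left( 1 - \tfrac{1}{12} R_j(m) r^2 + O(r^3) \right), \quad
A_1 = \pi r^2 \left( 1 - \tfrac{1}{24} R_j(m) r^2 + O(r^3) \right),
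\]
uniformly in $j$ and $m$. Hence
\[
I(t_j) \le 4\pi - \frac{\pi r^2}{2} \left( R_j(m) - \frac{8\pi}{V_j} \right) + Cr^3.
\]
By Lemma \ref{iso}, the left-hand side of (\ref{sharp}) is at most $Cr$. Let $r \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}.(i)]
Suppose that $(T-t) \max |\rem|$ is unbounded. For large $j$, let $t_j$ be the first time that it equals $j$. Lemma \ref{rescale} applies with $Q_j = j/(T - t_j)$, and $V_j \to \infty$ by (\ref{spherearea}). From (\ref{sharp}) and (\ref{mp}), $R_j \to 0$ uniformly. Then (\ref{rm}) gives $Q_j^{-1} \max |\rem|(t_j) \to 0$, whereas this quantity equals one. So $(T-t)|\rem|$ is bounded.

We can now apply Lemma \ref{rescale} to any sequence $t_j \to T$, with $Q_j = 1/(T-t_j)$. Here $V_j \to 8\pi = \int_M R_j \, dV$. So (\ref{sharp}) implies that $R_j \to 1$ in $L^1$, and then uniformly by (F4). Myers' theorem bounds the diameters. By Cheeger-Gromov compactness, a subsequence of the surfaces $(M,g_j)$ converges smoothly to the sphere of curvature $\frac12$. If $u_j$ is any value of $u(t_j)$ then $u(t_j) - u_j \to 0$ smoothly. In the coordinate $z = \sqrt{Q_j} \, e^{u_j} \theta$, whose period tends to infinity,
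\[
Q_j h(t_j) = g_j + e^{2(u(t_j) - u_j)} dz^2.
\]
Along the subsequence these metrics converge to $S^2 \times \R$, for any choice of basepoints. As $\{t_j\}$ was arbitrary, this proves (i).
\end{proof}

\subsection{Nonsingularity when $\chi(M) \le 0$} \label{ss24}

\begin{prop} \label{immortal}
If $\chi(M) \le 0$ then $T = \infty$ and $|\rem| \le C$. If $\chi(M) < 0$ then $|\rem| \le C/t$.
\end{prop}

\begin{proof}
For the first claim, take $\mu = 1$ in Proposition \ref{main}. For the second, take $\mu = \sqrt t$. Condition (\ref{start}) becomes $V(t_0) \le -8\pi\chi(M) t_0$, which holds for large $t_0$ by (\ref{area}).
\end{proof}

This proves Theorem \ref{thmA}.(ii), except for the curvature decay when $\chi(M) = 0$. That is a consequence of part (iii). The form $\alpha$ also rules out short contractible geodesic loops.

\begin{lem} \label{loops}
Put $\mu = 1$ if $\chi(M) = 0$ and $\mu = \sqrt t$ if $\chi(M) < 0$. There is some $\iota > 0$ such that for large $t$, each point $m$ with $\injrad_{g(t)}(m) < \iota\mu$ lies on a noncontractible loop of length $2 \, \injrad_{g(t)}(m)$.
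\end{lem}

\begin{proof}
As $\mu^2 R \le C$, for small $\iota$ there is a loop $\gamma$ as in (F5). If it is contractible then it bounds a disk $\Omega$. Since $\mu' \ge 0$, Proposition \ref{main} gives
\[
2\pi\mu < \int_\Omega \mu R \, dV \le \int_\Omega d\alpha = \int_\gamma \alpha \le C\iota\mu.
\]
This is false for small $\iota$.
\end{proof}

\subsection{Vanishing Euler characteristic} \label{ss25}

Let $M = T^2$ and let $t$ be large. We write $\lambda_1(t)$ for the first positive eigenvalue of $-\Delta$.

\begin{lem} \label{torus}
We have $\injrad(g(t)) \ge c$, $V(t) \le C$ and $\lambda_1(t) \ge c$.
\end{lem}

\begin{proof}
As in Ilmanen-Knopf \cite{IK}, take closed one-forms $\eta_1, \eta_2$ representing a basis of $H^1(M;\Z)$ and evolve them by $\partial_t \eta_i = \Delta_H \eta_i$. They stay closed, their classes are constant, and $|\eta_i| \le C$ by (\ref{bochner}). On a noncontractible loop, one of them has a nonzero integer period. So such loops have length at least $c$, and Lemma \ref{loops} gives $\injrad(g(t)) \ge c$.

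Placing disjoint balls of a fixed radius along a minimizing geodesic, we see that the diameter $D$ of $M$ is at most $CV$. From $V' = E \le \frac{V}{2t}$ we get $V \le C\sqrt t$. Hence $D^2 R \ge -C$, by (\ref{mp}). The Li-Yau estimate \cite{LY} states that a lower bound on $D^2 \, \ric$ gives a positive lower bound on $D^2 \lambda_1$. Thus $\lambda_1 \ge cV^{-2}$.

Since $\int_M (\Delta u)^2 \, dV \ge \lambda_1 E$, equations (\ref{dV}) and (\ref{dE}) now give
\[
(EV)' = E'V + E^2 \le -2\lambda_1 EV \le -c \, \frac{E}{V} = -c \, (\ln V)'.
\]
So $EV + c \ln V$ is nonincreasing. Hence $V \le C$ and $\lambda_1 \ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}.(iii)]
By (F2), $S$ and $du$ are bounded along with their derivatives. From $S \ge -\frac1t$ and $\int_M S \, dV = -E \le 0$, we get $\int_M |S| \, dV \le 2V/t$. So $\epsilon(t) = \max_M |S|$ tends to zero, by (F4).

Fix a positive lower bound $\lambda$ for $\lambda_1$. By (\ref{boxS}), (\ref{dE}) and the Poincar\'e inequality,
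\begin{align*}
\frac{d}{dt} \int_M S^2 \, dV & = \int_M \left( -2|\nabla S|^2 + S^3 + 2S \left( |\nabla u|^4 + 2(\Delta u)^2 \right) \right) dV \\
& \le -(2\lambda - \epsilon) \int_M S^2 \, dV + 2\lambda \frac{E^2}{V} - 2\epsilon E'.
\end{align*}
Also $E/V \le \epsilon$ and $E' \le -2\lambda E$. Hence $Y = \int_M (S^2 + |\nabla u|^2) \, dV$ satisfies $Y' \le -\lambda Y$ for large $t$. By (F4), $S$ and $|\nabla u|$ decay exponentially, uniformly on $M$. By (F3), so does $|\nabla^2 u|$. Now apply (\ref{rm}) and (F1).
\end{proof}

\subsection{Negative Euler characteristic} \label{ss26}

\begin{proof}[Proof of Theorem \ref{thmA}.(iv)]
The bound $S \ge -\frac1t$ says that
\[
R_{\widehat g} + 1 \ge |\widehat\nabla u|_{\widehat g}^2 \ge 0,
\]
and by (\ref{area}),
\[
\int_M (R_{\widehat g} + 1) \, dV_{\widehat g} = 4\pi\chi(M) + \frac{V(t)}{t} \to 0.
\]
Proposition \ref{immortal} and (F2) bound $R_{\widehat g}$ and its $\widehat g$-gradient. So (F4) shows that $R_{\widehat g} + 1$, and with it $|\widehat\nabla u|_{\widehat g}$, tends to zero uniformly on $X_{i_0}(t)$.

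To see that $X_{i_0}(t)$ is nonempty, we use a familiar growth argument; compare \cite{BCG}. Recall that in $\Gamma = \pi_1(M)$, two noncommuting elements freely generate a free group, the centralizer of a nontrivial element is infinite cyclic, and no infinite cyclic subgroup is normal.

Suppose that $i_0 < \min(\iota, \frac12 \ln 2)$, that $t$ is large and that $X_{i_0}(t) = \emptyset$. For $x$ in the universal cover of $(M, \widehat g(t))$, let $\Gamma_x$ be the set of nontrivial elements of $\Gamma$ that move $x$ by less than $2i_0$. It is nonempty by Lemma \ref{loops}. If two of its elements did not commute then for each $n$, the ball $B(x, 2i_0 n)$ would contain $2^n$ points of the orbit of $x$. This is impossible, because $R_{\widehat g} \ge -1$ implies that balls of radius $r$ have area $O(e^r)$. So the elements of $\Gamma_x$ have a common centralizer $Z_x \cong \Z$. An element of $\Gamma_x$ lies in $\Gamma_{x'}$ for all $x'$ near $x$. Hence $Z_x$ is locally constant in $x$, and therefore constant. Since $Z_{\gamma x} = \gamma Z_x \gamma^{-1}$, it is normal, which is a contradiction.
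\end{proof}

This completes the proof of Theorem \ref{thmA}.

\section{Torus bundles} \label{sec3}

In Subsection \ref{ss31} we regard the fiber metric as a moving curve in a space of nonpositive curvature. Subsection \ref{ss32} gives long-time existence and the curvature bound. In Subsection \ref{ss33} we estimate the energy of the curve, and in Subsection \ref{ss34} we deduce convergence.

\subsection{The invariant Ricci flow} \label{ss31}

Trivializing the bundle along horizontal curves puts an invariant metric in the form (\ref{bundle}), with $y \in \R$ and $G(y+1) = H^T G(y) H$. The Ricci flow preserves this form.

Let $\cP$ be the space of positive-definite symmetric $2 \times 2$ matrices, with the metric $\Tr((G^{-1} dG)^2)$. Linear changes of $x$ act isometrically on $\cP$. In the global coordinates
\begin{equation} \label{coords}
G = e^a \begin{pmatrix} e^z \cosh r & \sinh r \\ \sinh r & e^{-z} \cosh r \end{pmatrix},
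\end{equation}
the metric is $2(da^2 + dr^2 + \cosh^2 r \, dz^2)$. So $\cP$ is a rescaled $\R \times H^2$; it is complete and nonpositively curved.

Let $s$ be arclength on the base. The covariant derivative along the curve $G$ in $\cP$ is
\[
\nabla_s B = B_s - \tfrac12 \left( G_s G^{-1} B + B G^{-1} G_s \right).
\]
The same formula gives the covariant derivative of $h$ on vertical symmetric two-tensors, along the horizontal geodesics. Put
\[
v = G_s, \qquad w = \nabla_s v, \qquad \cE = |v|^2.
\]
The curvature of $h$ is determined by the sectional curvature $-\frac14 \det(G^{-1} v)$ of the vertical plane and by
\begin{equation} \label{riccati}
\rem(\cdot, \partial_s, \cdot, \partial_s) = -\tfrac12 w - \tfrac14 vG^{-1}v.
\end{equation}
Thus $|\rem| \le C(|w| + \cE)$. Since $2a_s = \Tr(G^{-1} v)$ and $2a_{ss} = \Tr(G^{-1} w)$, the Ricci flow equation is
\begin{equation} \label{trueflow}
\partial_t \ln g_{yy} = \tfrac12 \cE + 2a_{ss}, \qquad \partial_t G = w + a_s v.
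\end{equation}
Pulling back by the diffeomorphisms of $S^1$ generated by $-\nabla a$ gives
\begin{equation} \label{modflow}
\partial_t \ln g_{yy} = \tfrac12 \cE, \qquad \partial_t G = w.
\end{equation}
We make our estimates for (\ref{modflow}), with $\Box = \partial_t - \partial_s^2$. The resulting bounds do not depend on the parametrization of $S^1$, so they also hold for (\ref{trueflow}).

\subsection{Nonsingularity and curvature bound} \label{ss32}

\begin{prop} \label{typeIII}
Put $q = 2 - t\cE$. Then
\begin{equation} \label{wq}
2t^2 |w|^2 \le 3q.
\end{equation}
The flow exists for all $t \ge 0$, with $|\rem| \le C/t$ and
\begin{equation} \label{higher}
|\nabla_s^k v| \le C_k \, t^{-(k+1)/2} \qquad (k \ge 0).
\end{equation}
\end{prop}

\begin{proof}
From $[\partial_t, \partial_s] = -\frac14 \cE \partial_s$ we get
\begin{align*}
\nabla_t v & = \nabla_s w - \tfrac14 \cE v, \\
\nabla_t w & = \nabla_s^2 w + R^{\cP}(w,v)v - \tfrac12 \langle v, w \rangle v - \tfrac12 \cE w.
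\end{align*}
As $\langle R^{\cP}(w,v)v, w \rangle \le 0$, it follows that
\begin{equation} \label{boxE}
\Box \cE = -2|w|^2 - \tfrac12 \cE^2, \qquad \Box |w|^2 \le 0.
\end{equation}
Hence $\Box(tq) = 2t^2|w|^2 + \frac12 q^2$, and so $\Box(3tq - 2t^3|w|^2) \ge 0$. The function in parentheses vanishes at $t = 0$, which proves (\ref{wq}). In particular $0 \le q \le 2$, so $t\cE \le 2$ and $t|w| \le \sqrt3$. This bounds $t|\rem|$, and the flow is immortal. Shi's estimates and (\ref{riccati}) give (\ref{higher}) by induction on $k$.
\end{proof}

\subsection{Energy estimate} \label{ss33}

Let $L(t)$ be the length of the base and put $F = L \int_{S^1} \cE \, ds$. From (\ref{modflow}), (\ref{boxE}) and the Cauchy-Schwarz inequality,
\begin{align}
(L^2)' & = \tfrac12 F, \label{dL} \\
F' & = \frac14 \left( \int \cE \, ds \right)^2 - L \int \left( \frac14 \cE^2 + 2|w|^2 \right) ds \le -2L \int |w|^2 \, ds. \label{dF}
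\end{align}
So $F \le C$ and $L(0)^2 \le L^2 \le C(1+t)$.

If $H$ has finite order, we pass to a finite cover on which $H = I$, and put $\ell = 0$. If $H$ is hyperbolic, we choose the coordinates $x$ so that $H = \pm \diag(e^{\ell/2}, e^{-\ell/2})$ with $\ell > 0$. In both cases the functions $a$ and $r$ of (\ref{coords}) are periodic in $y$, while $z$ increases by $\ell$ over a period. Let a dot denote the derivative in $\sigma = s/L$. Since $\int_0^1 \dot z \, d\sigma = \ell$,
\begin{equation} \label{excess}
F - 2\ell^2 = 2 \int_0^1 \left( \dot a^2 + \dot r^2 + \dot z^2 \sinh^2 r + (\dot z - \ell)^2 \right) d\sigma.
\end{equation}

\begin{lem} \label{loj}
$F - 2\ell^2 \le CL^3 \int_{S^1} |w|^2 \, ds$.
\end{lem}

\begin{proof}
Put $p = \dot z \cosh^2 r$. In the coordinates $(a,r,z)$, the components of $L^2 w$ are
\[
\ddot a, \qquad \phi = \ddot r - \dot z^2 \sinh r \cosh r, \qquad \dot p / \cosh^2 r.
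\]
In particular $\Box r = -z_s^2 \sinh r \cosh r$, so $|r| \le C$ by the maximum principle.

Put $\epsilon = (L^3 \int |w|^2 \, ds)^{1/2}$. As $F$ is bounded, we may assume that $\epsilon$ is small. The norms of $\ddot a$, $\phi$ and $\dot p$ in $L^2(d\sigma)$ are $O(\epsilon)$. Hence $\dot a = O(\epsilon)$, and $p$ has oscillation $O(\epsilon)$. Note that $\dot z = \ell$ at some point.

If $\ell = 0$ then $p$ has a zero, so $\dot z = O(\epsilon)$. Then $\|\ddot r\|_2 = O(\epsilon)$, and $\dot r = O(\epsilon)$ by periodicity.

If $\ell > 0$ then $c \le \dot z \le C$ for small $\epsilon$. Therefore
\begin{align*}
c \int_0^1 (\dot r^2 + r^2) \, d\sigma & \le \int_0^1 \left( \dot r^2 + \dot z^2 \, r \sinh r \cosh r \right) d\sigma \\
& = -\int_0^1 r\phi \, d\sigma \le C\epsilon \|r\|_2.
\end{align*}
So $\|\dot r\|_2$ and $\max |r|$ are $O(\epsilon)$. Then $\dot z = p/\cosh^2 r$ has oscillation $O(\epsilon)$, and $\dot z - \ell = O(\epsilon)$.

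In either case, each term of (\ref{excess}) is $O(\epsilon^2)$.
\end{proof}

Combining the lemma with (\ref{dF}), we obtain
\begin{equation} \label{decay}
F' \le -\frac{c}{L^2} \left( F - 2\ell^2 \right).
\end{equation}

\subsection{Long-time behavior} \label{ss34}

\subsubsection{Elliptic holonomy}

We argue as in Lemma \ref{torus}; compare the treatment of square torus metrics in \cite[Section 11]{HaSing}. With $\ell = 0$, equations (\ref{dL}) and (\ref{decay}) give $F' \le -4c \, (\ln L)'$. So $L$ is bounded, and then (\ref{decay}) shows that $F$ decays exponentially. By (\ref{higher}) and (F4) the same is true of $\max \cE$, and by (F3) it is true of $\max |w|$. Hence $|\rem|$ decays exponentially, on the finite cover and therefore on $N$. Theorem \ref{thmB}.(i) follows from (F1).

\subsubsection{Hyperbolic holonomy}

Take $t \ge 1$. Say that a quantity \emph{decays} if it is $O(t^{-\delta})$ for some $\delta > 0$, uniformly on $S^1$. Since $L^2 \le Ct$, inequality (\ref{decay}) shows that $F - 2\ell^2$ decays. By (\ref{dL}), so does $L^2/t - \ell^2$. Hence the mean value of $q \ge 0$, which is $2 - tF/L^2$, decays.

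Rescale the base metric by $t^{-1}$, so that its length tends to $\ell$ and differentiation is by $\sqrt t \, \nabla_s$. By (\ref{higher}), each rescaled derivative of $\sqrt t \, v$ is bounded. So $q$ decays by (F4), and $tw$ decays by (\ref{wq}). By (F3), so does each of their rescaled derivatives. The same holds for $\sqrt t \, a_s$, because $2a_{ss} = \Tr(G^{-1} w)$ and $a_s$ vanishes somewhere.

We now return to the unmodified flow (\ref{trueflow}), written as
\[
t \, \partial_t \ln \frac{g_{yy}}{t} = 2ta_{ss} - \frac{q}{2}, \qquad t \, \partial_t G = tw + ta_s v.
\]
The right-hand sides decay, along with each rescaled derivative. Integrating against $dt/t$ shows that $\ln(g_{yy}/t)$ and $G$ converge uniformly, at a power rate. To pass to $C^k([0,1])$, use $\partial_y = \sqrt{g_{yy}/t} \cdot \sqrt t \, \partial_s$. If $\ln(g_{yy}/t)$ is bounded in $C^{k-1}$ then $G$ is bounded in $C^k$ by (\ref{higher}), and the right-hand sides decay in $C^k$. By induction, we have convergence at a power rate in every $C^k$.

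Reparametrize $S^1$ so that the limit of $g_{yy}/t$ is constant. The constant is $\lim L^2/t = \ell^2$. The limit curve has $F = 2\ell^2$. So by (\ref{excess}) it has $a$ constant, $r = 0$ and $z = z_0 + \ell y$. Rescaling $x^1$ and $x^2$, which does not change the diagonal matrix $H$, we can arrange that $a = z_0 = 0$. With $X = \diag(\ell, -\ell)$, the limit of $G$ is then $e^{yX}$. Finally, $e^X = H^T H$ and $\frac12 \Tr(X^2) = \ell^2$. This completes the proof of Theorem \ref{thmB}.

\begin{thebibliography}{BCG03}

\bibitem[AB10]{AB} B. Andrews and P. Bryan, \emph{Curvature bounds by isoperimetric comparison for normalized Ricci flow on the two-sphere}, Calc. Var. Partial Differential Equations 39 (2010), 419--428.

\bibitem[Bam18]{Bamler} R. Bamler, \emph{Long-time behavior of $3$-dimensional Ricci flow}, Introduction and Parts A--D, Geom. Topol. 22 (2018).

\bibitem[BCG03]{BCG} G. Besson, G. Courtois and S. Gallot, \emph{Un lemme de Margulis sans courbure et ses applications}, Pr\'epublication de l'Institut Fourier (2003).

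\bibitem[Cao05]{Cao} X. Cao, \emph{Isoperimetric estimate for the Ricci flow on $S^2 \times S^1$}, Comm. Anal. Geom. 13 (2005), 727--739.

\bibitem[CIJ90]{CIJ} M. Carfora, J. Isenberg and M. Jackson, \emph{Convergence of the Ricci flow for metrics with indefinite Ricci curvature}, J. Differential Geom. 31 (1990), 249--263.

\bibitem[CK04]{CK} B. Chow and D. Knopf, \emph{The Ricci flow: an introduction}, Math. Surveys Monogr. 110, Amer. Math. Soc., 2004.

\bibitem[GIK02]{GIK} C. Guenther, J. Isenberg and D. Knopf, \emph{Stability of the Ricci flow at Ricci-flat metrics}, Comm. Anal. Geom. 10 (2002), 741--777.

\bibitem[GS23]{GS} S. Gindi and J. Streets, \emph{Four-dimensional generalized Ricci flows with nilpotent symmetry}, Commun. Contemp. Math. (2023).

\bibitem[GW26]{GW} Y. Guo and X. Wang, \emph{Long-time behavior of the $\alpha$-Ricci flow on the $2$-torus}, arXiv:2610.19273.

\bibitem[Ham82]{Ha82} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

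\bibitem[Ham88]{HaSurf} R. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71, Amer. Math. Soc., 1988, 237--262.

\bibitem[Ham95a]{HaIso} R. Hamilton, \emph{An isoperimetric estimate for the Ricci flow on the two-sphere}, Ann. of Math. Stud. 137, Princeton Univ. Press, 1995, 191--200.

\bibitem[Ham95b]{HaSing} R. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, Int. Press, 1995, 7--136.

\bibitem[HI93]{HI} R. Hamilton and J. Isenberg, \emph{Quasi-convergence of Ricci flow for a class of metrics}, Comm. Anal. Geom. 1 (1993), 543--559.

\bibitem[IK03]{IK} T. Ilmanen and D. Knopf, \emph{A lower bound for the diameter of solutions to the Ricci flow with nonzero $H^1(M^n;\R)$}, Math. Res. Lett. 10 (2003), 161--168.

\bibitem[Kno09]{Knopf} D. Knopf, \emph{Convergence and stability of locally $\R^N$-invariant solutions of Ricci flow}, J. Geom. Anal. 19 (2009), 817--846.

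\bibitem[Lis08]{List} B. List, \emph{Evolution of an extended Ricci flow system}, Comm. Anal. Geom. 16 (2008), 1007--1048.

\bibitem[Lot10]{Lott10} J. Lott, \emph{Dimensional reduction and the long-time behavior of Ricci flow}, Comment. Math. Helv. 85 (2010), 485--534.

\bibitem[Lot26]{Lott26} J. Lott, \emph{Under Ricci flow, a $3$-torus goes flat}, arXiv:2608.30027.

\bibitem[LS14]{LS} J. Lott and N. Sesum, \emph{Ricci flow on three-dimensional manifolds with symmetry}, Comment. Math. Helv. 89 (2014), 1--32; arXiv:1102.4384.

\bibitem[LY80]{LY} P. Li and S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 205--239.

\bibitem[Shi89]{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem[Uni24]{Unif} \emph{A simple Ricci flow proof of the uniformization theorem}, arXiv:2404.01980.

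\bibitem[Woo26]{Wood} H. Wood, \emph{Ricci flows and bracket flows on twisted principal bundles}, arXiv:2611.02477.

\end{thebibliography}
\end{document}
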